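# The angular bispectrum is a sufficient statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the power spectrum and bispectrum determine a generic function on $S^2$ of band limit $L\ge 11$ up to rotation. This was open for every $L\ge10$, and it is false for $2\le L\le 9$. For $L\ge239$ the parity-even bispectrum used in cosmology suffices, up to reflection, even with the monopole and dipole removed. Hence the sample power spectrum and bispectrum are an exactly sufficient statistic for every absolutely continuous isotropic model, Gaussian or not. The same method shows that three moments of tomographic projections determine a generic volume in the cryo-EM model with five or more shells, at every band limit.

## 1. Introduction

Marinucci [12] built tests of Gaussianity for a spherical random field from its sample bispectrum. He closed by asking which properties of the field admit consistent inference from one realization observed at increasing resolution. A basic issue behind this programme is how much information is lost when a map is reduced to its power spectrum and bispectrum. We show that none is lost.

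### Setting

Let $H_l$ be the space of complex spherical harmonics of degree $l$. It carries the **bilinear** form $\langle u,v\rangle=\int uv$, where the integral is against the uniform probability measure on $S^2$. Put $V_{j,L}=\bigoplus_{l=j}^L H_l$. For $f=\sum f_l=\sum a_{lm}Y_{lm}$ define
$$
C_l(f)=\langle f_l,f_l\rangle,\qquad
B_{l_1l_2l_3}(f)=\sum_{m_1,m_2,m_3}\begin{pmatrix}l_1&l_2&l_3\\ m_1&m_2&m_3\end{pmatrix}a_{l_1m_1}a_{l_2m_2}a_{l_3m_3}.
$$
For real $f$ these are the statistics $\widehat C_l$ (up to a constant) and $\widehat B_{l_1l_2l_3}$ of [12].

Let $\Phi_L$ be the list of all $C_l$ and $B_{l_1l_2l_3}$ on $V_{j,L}$. It is $SO(3)$-invariant. Let $\Phi_L^+$ be the list of all $C_l$ and of those $B_{l_1l_2l_3}$ with $l_1+l_2+l_3$ even. It is $O(3)$-invariant, and it is the list considered in [12].

Throughout, $K$ is $SO(3)$ or $O(3)$, and $G$ is its complexification. *Generic* means outside a proper algebraic subset. A $G$-invariant polynomial map $\Phi$ is:

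- **locally complete** if, at generic $f$, both the orbit $Gf$ and $\ker d\Phi(f)$ have dimension 3;
- **complete** if, for generic $f$ and **every** $g$, the equality $\Phi(g)=\Phi(f)$ implies $g\in Gf$.

Invariant polynomials separate the real orbits of a compact group. So a complete map determines Lebesgue-almost every real $f$, among all real functions in the space, up to $K$.

### Previous results

*Statistics.* Limit theorems for the sample bispectrum were proved in [12, 13]. Arguments for its optimality concern particular models of weak non-Gaussianity and are perturbative [1, 7]. Complete sets of invariants for sky maps have been sought using invariants of higher order [11].

*Functions on the sphere.* Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein [3] showed that $\Phi_L$ is not locally complete for $2\le L\le 9$. They conjectured that it is locally complete for $L\ge10$, and Fan, Lederman, Sun, Wang and Xu [9] proved this. It determines a generic function up to a finite list of orbits.

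Liu and Moitra [10] recover the high multipoles when the low ones are given. Bendory, Edidin, Katz and Kreymer [4] proved completeness of the joint bispectrum of three or more functions, and record the case of one function as open.

*Cryo-EM.* Local completeness of the first three projected moments is proved in [9]. Uniqueness is posed as a problem by Edidin and Satriano [8] and is conjectured in [4] for sufficiently many shells.

Balanov, Bendory, Edidin, Katz, Kreymer and Sharon [2] proved uniqueness when the shell counts satisfy $S_l-S_{l+2}\ge3$. This requires at least $3L/2$ shells and excludes a constant shell count. They also discuss an earlier result under a full-rank hypothesis.

### New results

**Theorem 1.**

(a) For $L\ge11$, $\Phi_L$ is complete on $V_{0,L}$ for $K=SO(3)$.

(b) For $L\ge239$, $\Phi_L^+$ is complete on $V_{2,L}$ for $K=O(3)$, and $\Phi_L$ is complete on $V_{2,L}$ for $K=SO(3)$.

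In each case every $K$-invariant polynomial is a rational function of the listed invariants.

Thus the sample trispectrum and all higher sample polyspectra are rational functions of the sample power spectrum and bispectrum. The threshold in (b) is below the smallest resolution, $L=250$, simulated in [12].

**Theorem 2.** Take any case of Theorem 1, and call its list of invariants $\Phi$. Let $\mathcal P$ be any family of $K$-invariant, absolutely continuous laws on the corresponding space of real functions.

(a) $\Phi$ is sufficient for $\mathcal P$. Every $K$-invariant Borel statistic is almost surely a Borel function of $\Phi$.

(b) Let $L\ge239$. On real $V_{2,L}$, outside a null set, the normalized parity-even bispectrum
$$\widehat I_{l_1l_2l_3}=\pm\widehat B_{l_1l_2l_3}\big/(\widehat C_{l_1}\widehat C_{l_2}\widehat C_{l_3})^{1/2}$$
of [12] is a maximal invariant for the group generated by $O(3)$ and positive rescalings of the individual multipoles.

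Absolute continuity holds, for example, whenever the data contain independent nondegenerate Gaussian noise. By (a), any test or estimator can be replaced by a randomized one that depends only on $\Phi$ and has the same distribution under every law in $\mathcal P$.

So, for such models, *a property admits high-resolution consistent inference from the map if and only if it does from the power spectrum and bispectrum.* This includes non-Gaussian models whose expected bispectrum vanishes. By (b), every test of Gaussianity that is invariant under isometries and rescalings of the unknown spectrum is almost surely a function of $\widehat I$.

For the third result, a *volume* is a tuple $(\varphi_s)$ with $\varphi_s\in\bigoplus_{l\le L,\ S_l\ge s}H_l$. These are the restrictions of a Fourier transform to concentric shells. Real volumes satisfy $\varphi_s(-\omega)=\overline{\varphi_s(\omega)}$. A tomographic projection is the restriction of a rotated tuple to the equator. Its moments are
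$$
\mu_k(\varphi_{s_1},\dots,\varphi_{s_k})(\omega_1,\dots,\omega_k)=\int_{SO(3)}\prod_{i=1}^k\varphi_{s_i}(R\omega_i)\,dR,
$$
with all $\omega_i$ on the equator. They are $O(3)$-invariant. This is the model of [2, 3, 9].

**Theorem 3.** Let $L\ge1$ and $S_0,\dots,S_L\ge5$. The moments of orders $k\le3$ are complete for $K=O(3)$. Consequently, almost every real volume can be consistently estimated up to $O(3)$ from $n$ uniformly oriented projections with Gaussian noise of known variance $\sigma^2\ge1$, whenever $n/\sigma^6\to\infty$.

For $L\ge2$ the exponent 6 cannot be improved [3].

Besides classical facts, the proofs use the following two results of [9, Section 4]. They are stated there as "the transcendence degree equals the dimension minus 3", which is equivalent by the Jacobian criterion.

- **(R1)** $\Phi_{10}$ is locally complete on $V_{0,10}$.
- **(R2)** (Theorem 4.10 of the arXiv version.) If $L\ge1$ and all $S_l\ge4$, the projected moments of orders at most 3 are locally complete.

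Theorem 1(b) uses neither.

The main idea is to add one new generic component $h$ to a locally complete system. A spurious solution can survive only if it comes with a *linear* map $h\mapsto Uh$ that matches all the invariants identically in $h$. We show that this forces the solution into the true orbit.

## 2. Standard facts

These facts can be found in [16], or follow directly from the representation theory of $SL_2$. Suppose $a,b,l$ satisfy the triangle inequalities. The $3j$ symbols define an invariant trilinear form $\tau$ on $H_a\times H_b\times H_l$. Define $[u,v]_l\in H_l$ by $\langle [u,v]_l,h\rangle=\tau(u,v,h)$.

**(F1)** As a module for $SL_2(\mathbb C)$, the double cover of $SO(3,\mathbb C)$, the space $H_l$ is the space of binary forms of degree $2l$. The map $[\cdot,\cdot]_l$ is equivariant and its values span $H_l$. If $a+b=l$, it is a nonzero multiple of the product of binary forms.

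**(F2)** If $a+b+l$ is even, $\tau(u,v,h)$ is a nonzero constant times $\int uvh$.

**(F3)** Call $m$ the *weight* of $Y_{am}$. Let $|m+n|\le l$ and $k=a+b-l$. By Racah's formula, $[Y_{am},Y_{bn}]_l$ is a nonzero constant times $\gamma\,Y_{l,m+n}$, where
$$
\gamma=\sum_r(-1)^r\binom kr\binom{2a-k}{a-m-r}\binom{2b-k}{b+n-r}.\tag{1}
$$
If $k=0$, or $|m|=a$, or $|n|=b$, exactly one term is nonzero. We call such a pair *easy*.

**(F4)** $H_2$ is the space of traceless symmetric $3\times3$ matrices $A$. The invariants $C_2$ and $B_{222}$ are nonzero multiples of $\operatorname{tr}A^2$ and $\operatorname{tr}A^3$. If $A$ has distinct eigenvalues, these two invariants determine its $SO(3,\mathbb C)$-orbit. The common kernel of their differentials is then the three-dimensional tangent space to that orbit.

## 3. From finitely many orbits to one

Let $X$ and $H$ be complexifications of real representations of $K$. Let $\Phi$ be an invariant polynomial map on $X\oplus H$ of the form
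$$\Phi(x,h)=\big(\Psi(x),\ M(x)h,\ \Theta(x,h)\big),$$
where $M(x)$ is a linear map.

If $\Psi$ is complete and $M(x)$ is generically injective, then $\Phi$ is clearly complete. This is the *frequency marching* step of [3, 10]. The next proposition requires only local completeness of $\Psi$. It is in the spirit of arguments of Connelly [5] and Tanigawa [15] in rigidity theory; see also [6].

**Proposition 4.** Suppose that:

1. $\Psi$ is locally complete;
2. $M(x)$ is injective for generic $x$;
3. for almost every $x$, if $y\in X$ and $U\in\operatorname{End}(H)$ satisfy
$$\Phi(y,Uh)=\Phi(x,h)\quad\text{for all }h\in H,\tag{2}$$
then $y\in Gx$.

Then $\Phi$ is complete.

*Proof.* Let $Z$ be the set of $y\in X$ at which the orbit has dimension less than 3, or $\dim\ker d\Psi(y)>3$, or $M(y)$ is not injective. It is a proper $G$-invariant algebraic subset.

We first show that a generic fibre of $\Psi$ misses $Z$ entirely. Take a nonzero polynomial $p$ vanishing on $Z$. Let $\bar p$ have the conjugate coefficients in a real basis, and set
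$$Q(y)=\int_Kp(ky)\,\bar p(ky)\,dk.$$
This polynomial is $G$-invariant, vanishes on $Z$, and is positive at some real point.

At a generic point, $dQ$ vanishes on $\ker d\Psi$, since that kernel is the tangent space to the orbit. By the Jacobian criterion, $Q$ is algebraic over $\mathbb C(\Psi)$. So there is a polynomial identity $\sum_i c_i(\Psi)Q^i=0$ with $c_0(\Psi)\not\equiv0$. If $c_0(\Psi(x))\ne0$, then $Q$ has no zero on the fibre through $x$, and that fibre misses $Z$.

Fix such an $x$ for which hypothesis 3 holds. By the constant rank theorem, its fibre is a complex manifold of dimension 3, in which every orbit is open. An algebraic set has finitely many connected components. Hence the fibre consists of finitely many distinct orbits $Gy_1,\dots,Gy_N$, with $y_1=x$.

Choose a left inverse $N_j$ of $M(y_j)$ and put $U_j=N_jM(x)$. By hypothesis 3, for $j\ge2$ the set
$$Z_j=\{h:\Phi(y_j,U_jh)=\Phi(x,h)\}$$
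is a proper algebraic subset of $H$.

Let $h\notin\bigcup_{j\ge2}Z_j$, and suppose $\Phi(y,h')=\Phi(x,h)$. After acting by $G$, we have $y=y_j$ for some $j$. The equation $M(y_j)h'=M(x)h$ gives $h'=U_jh$. Therefore $j=1$, and then $h'=h$.

The points whose $\Phi$-fibre is not a single orbit form a constructible set, by Chevalley's theorem. By the above and Fubini's theorem, this set is null. It therefore lies in a proper algebraic subset. ∎

## 4. Rigidity of multiplication operators

Fix $l\ge6$. For a function $u$, define a symmetric operator $T(u)$ on $H_l$ by $\langle T(u)h,h'\rangle=\int uhh'$. The words *symmetric*, *skew* and *orthogonal* refer to the bilinear form.

Let $\rho$ denote the action of $SO(3,\mathbb C)$ on $H_l$. Let $J,E,F$ be the weight, raising and lowering operators, so that
$$[J,E]=E,\qquad[J,F]=-F,\qquad[E,F]=2J.$$
Under conjugation, $\operatorname{End}(H_l)=\bigoplus_{j=0}^{2l}\mathcal E_j$, where $\mathcal E_j\cong H_j$ has highest weight vector $E^j$. By (F2) and Schur's lemma, $T$ maps $H_a$ isomorphically onto $\mathcal E_a$ for even $a\le2l$.

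**Lemma 5.**

(a) For generic $u\in H_2$, the operator $T(u)$ has distinct eigenvalues. It then has an orthonormal eigenbasis.

(b) If $U$ is orthogonal and $U\mathcal E_4U^{-1}=\mathcal E_4$, then $U\in\pm\rho(SO(3,\mathbb C))$.

(c) For almost every $(u,v)\in H_2\times H_4$ the following holds. If $U$ is orthogonal, commutes with $T(u)$, and satisfies $UT(v)U^{-1}\in\mathcal E_4$, then $U\in\pm\rho(SO(3,\mathbb C))$.

*Proof.* (a) One example suffices. The space $\mathcal E_2$ contains $J^2-l(l+1)/3+t(E^2+F^2)$. In the basis $Y_{lm}$ this splits into blocks for even and odd $m$. For real $t\neq0$, each block is a real symmetric tridiagonal matrix with nonzero off-diagonal entries, so it has simple spectrum. The spectra of the two blocks are disjoint at $t=0$, hence for small $t$.

Eigenvectors of a symmetric operator with simple spectrum form an orthogonal basis. By nondegeneracy of the form they can be normalized.

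(b) The operators in question form an algebraic group. Its Lie algebra $\mathfrak n$ is a submodule of $\operatorname{End}(H_l)$, hence a sum of some of the $\mathcal E_j$. It contains $\mathcal E_1$. It does not contain $\mathcal E_0$, because its elements are skew.

Suppose $E^j\in\mathfrak n$ with $2\le j\le2l$. Then $[E^j,\mathcal E_4]\subset\mathcal E_4$, and $\mathcal E_4$ has no weight above 4. There are two cases.

- If $j\le8$, then $[E^j,[F,E^4]]=8jE^{j+3}$. This is nonzero since $j+3\le2l$, and it has weight $j+3>4$.
- If $j\ge9$, then $[E^j,F^4]$ has weight $j-4>4$. It sends $Y_{l,-l}$ to $-F^4E^jY_{l,-l}\ne0$.

Both cases are contradictory, so $\mathfrak n=\mathcal E_1$. Thus $U$ normalizes $\mathcal E_1\cong\mathfrak{sl}_2$. All automorphisms of $\mathfrak{sl}_2$ are inner, so some $\rho(g)^{-1}U$ commutes with $\mathcal E_1$. By Schur's lemma it is a scalar, and orthogonality makes the scalar $\pm1$.

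(c) Fix $u$ as in (a). Only finitely many orthogonal $U$ commute with $T(u)$, since they are diagonal with entries $\pm1$ in its eigenbasis. For each such $U$ outside $\pm\rho(SO(3,\mathbb C))$, part (b) shows that $\{v:UT(v)U^{-1}\in\mathcal E_4\}$ is a proper subspace of $H_4$. Apply Fubini's theorem. ∎

## 5. The equations linear in the top multipole

Write $f=(x,h)$, where $h\in H_l$ and $x$ collects the lower multipoles. For $a\le b<l$ with $a+b\ge l$ we have
$$B_{abl}(x,h)=\langle[x_a,x_b]_l,h\rangle .$$
Let $M_l(x)h$ be the list of these invariants for $x\in V_{0,l-1}$. Let $M_l^+(x)h$ be the list of the parity-even ones for $x\in V_{2,l-1}$. The rank of each map is the dimension of the span of the corresponding vectors $[x_a,x_b]_l$. Any single complex $x$ gives a lower bound for the generic rank.

**Lemma 6.** For subspaces $W,W'\subset H_l$ there are $g,g'\in SL_2(\mathbb C)$ with
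$$\dim(gW+g'W')=\min(2l+1,\ \dim W+\dim W').$$

*Proof.* View $H_l$ as the polynomials in $z$ of degree at most $2l$, and let $w=\dim W$. The Wronskian of $W$ is not identically zero. So, after a translation of $z$, the space $W$ has a basis $z^i+O(z^w)$, $0\le i<w$. Substituting $z\mapsto tz$ and letting $t\to0$ shows that the span of the lowest $w$ monomials is a limit of $SL_2$-translates of $W$.

Using also $z\mapsto-1/z$, the span of the highest $\dim W'$ monomials is a limit of translates of $W'$. The dimension of a sum is lower semicontinuous, which gives the claim. ∎

**Lemma 7.** The generic rank $r_l$ of $M_l^+$ satisfies
$$r_l\ge\min(2l+1,\ ql-3q^2-1)\qquad(q=1,2,3,4).$$
In particular, $M_l^+$ is generically injective for $l\ge25$.

*Proof.* We may assume $l>3q$. Take $x_a=Y_{a,m_a}$ with the following weights.

- For $2\le b\le l-2q-1$, put $m_b=b$ if $b\equiv0,1\pmod4$, and $m_b=-b$ otherwise.
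- For $1\le j\le q$, put $m_{l-2j+1}=m_{l-2j}=j-1$.

Use the pairs $(b,l-i)$ with $1\le i\le2q$, $\ \max(2,i)\le b\le l-2q-1$ and $b\equiv i\pmod2$. They satisfy the triangle and parity conditions. Their total weights lie in $[-l,l]$, and they are easy.

For fixed $j$, the values $i=2j-1$ and $i=2j$ together use each available $b\ge2j-1$ once. So the number of pairs is at least
$$\sum_{j=1}^q(l-2q-2j+1)-1=ql-3q^2-1.$$

Split the pairs into two families according to the parity of $i$. Within a family, distinct weights $m_b$ differ by at least 4, and the weights $m_{l-i}$ are distinct elements of $\{0,1,2,3\}$. So the total weights are distinct, and the products in that family are linearly independent.

The two families involve disjoint sets of degrees. We may therefore act on their multipoles by two different elements of $SL_2(\mathbb C)$. Lemma 6 gives the bound. Finally, $4l-49\ge2l+1$ for $l\ge25$. ∎

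**Lemma 8.** $M_l$ is generically injective for $l\ge11$.

*Proof.* Again take $x_a=Y_{a,m_a}$. It suffices to obtain every integer in $[-l,l]$ as $m_a+m_b$ for a pair with $a\le b<l$, $\ a+b\ge l$ and $\gamma\ne0$.

*The case $l\ge16$.* Put $t=\lfloor l/2\rfloor-1$. Let $m_a=-a$ for $a\le t$, let $m_a=a$ for $t<a\le l-5$, and let
$$(m_{l-4},m_{l-3},m_{l-2},m_{l-1})=(-3,\,1,\,5,\,t-l).$$
Easy pairs give the following integer intervals.

- Pairing degrees $a\le t$ with $l-1,\ l-4,\ l-3,\ l-2$ gives $[-l,t-l-1]$, $[-t-3,-7]$, $[1-t,-2]$, $[5-t,3]$, respectively.
- Each $w\in[l-2t,l-10]$ comes from $a=\lceil(l-w)/2\rceil$ and $b=a+w$.
- Pairing degrees $t<a\le l-5$ with $l-4,\ l-3,\ l-2$ gives $[t-2,l-8]$, $[t+2,l-4]$, $[t+6,l]$, respectively.

These cover $[-l,l]$, because $t\ge7$, $\ l-t\ge9$ and $l-2t\le3$.

*The cases $11\le l\le15$.* Use these weights.

| $l$ | $m_1,\dots,m_{l-1}$ |
|---|---|
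| 15 | −1, −2, −3, −4, −5, −6, 7, 8, 9, 10, −3, 0, 4, −9 |
| 14 | −1, −2, −3, −4, −5, −6, 7, 8, 9, −2, 1, 4, −8 |
| 13 | −1, −2, −3, −4, 5, 6, 7, 8, 4, 0, −4, −9 |
| 12 | −1, −2, −3, −4, 5, 6, 7, 4, 0, −3, −8 |
| 11 | 1, −1, 2, −3, −2, 3, 4, −4, −7, 7 |

For $l=14$ and $l=15$, easy pairs give all weights.

For $l=13$ they give all except $-9$ and $-5$. These come from $(a,b)=(10,12)$ and $(9,12)$, for which (1) equals $14410$ and $-9240$.

For $l=12$ they give all except $-8,1,8$. These come from $(9,11)$, $(8,10)$, $(8,8)$, for which (1) equals $6160$, $-284830$, $6006$.

For $l=11$, the following pairs give all 23 weights.

| $b$ | $a$ | $m_a+m_b$ | $\gamma$ |
|---|---|---|---|
| 10 | 1,…,9 | 8, 6, 9, 4, 5, 10, 11, 3, 0 | 1140, −2736, −234, −2992, 4572, −80, −20, 315, 4956 |
| 9 | 2,…,8 | −8, −5, −10, −9, −4, −3, −11 | 612, 663, −26, −147, 3576, 4302, 15 |
| 8 | 3,…,6 | −2, −7, −6, −1 | 10920, −1820, −7280, 31265 |
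| 7 | 4, 5, 6 | 1, 2, 7 | 2912, −21216, −2300 |

This completes the proof. ∎

## 6. Local completeness of the even bispectrum

Let $\mathcal N_l(f)=\ker d\Phi_l^+(f)$ on $V_{2,l}$, and write its generic dimension as $3+\kappa_l$. Then $\kappa_l\ge0$, and $\dim\mathcal N_l(f)\ge3+\kappa_l$ at every point $f$.

**Lemma 9.** For $l\ge25$ we have $\kappa_l\le\kappa_{l-1}$. Equality holds only if $\kappa_{l-1}=0$.

*Proof.* Fix a generic $x\in V_{2,l-1}$. If $(\delta,\eta)\in\mathcal N_l(x,h)$, then $\delta\in\mathcal N_{l-1}(x)$ and
$$M_l^+(x)\eta=-\big(dM_l^+(x)\delta\big)h.\tag{3}$$
By Lemma 7, the projection $\mathcal N_l(x,h)\to\mathcal N_{l-1}(x)$ is injective. This proves the inequality.

Suppose equality holds. Then the projection is bijective for every $h$. Take $\delta\in\mathcal N_{l-1}(x)$. By (F4) we may subtract an infinitesimal rotation and assume $\delta_2=0$. We must show that $\delta=0$.

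By (3), the lift of $\delta$ is $(\delta,Ah)$ for a linear map $A$. Differentiating $C_l$ gives $\langle h,Ah\rangle=0$ for all $h$, so $A$ is skew. Differentiating $B_{all}$ for even $a<l$ gives
$$T(\delta_a)=AT(x_a)-T(x_a)A.$$
For $a=2$ this says that $A$ commutes with $T(x_2)$. By Lemma 5(a), $A$ is diagonal in an orthonormal basis. Being skew, it is zero.

Hence $\delta_a=0$ for all even $a$. Moreover, (3) becomes
$$[\delta_a,x_b]_l+[x_a,\delta_b]_l=0\tag{4}$$
for all $2\le a,b<l$ with $a+b\ge l$ and $a+b\equiv l\pmod 2$.

Suppose $l$ is odd. For odd $a$, take $b=l-a$, which is even. By (F1), $\delta_ax_b=0$ as a product of binary forms. So $\delta_a=0$.

Suppose $l$ is even. For odd $a\in[3,l-3]$, take $b=l-a$ to get $\delta_ax_b+x_a\delta_b=0$. If $a=b$, then $\delta_a=0$. Otherwise the generic forms $x_a,x_b$ are coprime, so $x_a$ divides $\delta_a$. In both cases $\delta_a=\lambda_ax_a$ for a scalar $\lambda_a$.

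Now take $b=l-3$ in (4). The product $[x_a,x_{l-3}]_l$ is generically nonzero; for $a=l-3$ this uses the symmetry given by (F2). Thus $\lambda_a+\lambda_{l-3}=0$ for all these $a$, including $a=l-3$. So every $\lambda_a$ is zero.

Only $\delta_{l-1}$ remains. It lies in the kernel of $M_{l-1}^+$, which is injective because $l-1\ge25$. ∎

**Proposition 10.** $\Phi_{238}^+$ is locally complete on $V_{2,238}$.

*Proof.* Group the invariants by their highest degree $l$. The Jacobian is then block triangular. Its $l$th diagonal block includes the gradients $2f_l$ and $[f_a,f_b]_l$, so that block has generic nullity at most $\max(0,2l-r_l)$. Lemma 7 gives these upper bounds.

| $l$ | 2,…,8 | 9,…,15 | 16,…,21 | 22, 23, 24 |
|---|---|---|---|---|
| nullity | 4, 6, 8, 9, 10, 11, 12 | 13 each | 12, 11, 10, 9, 8, 7 | 5, 3, 1 |

Their sum is $60+91+57+9=217$. Hence $\kappa_{24}\le214$, and Lemma 9 gives $\kappa_{238}=0$. ∎

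## 7. Proof of Theorem 1

We apply Proposition 4 with $H=H_l$ in two cases:

- $l=11$, $\ X=V_{0,10}$, $\ \Phi=\Phi_{11}$, $\ K=SO(3)$;
- $l=239$, $\ X=V_{2,238}$, $\ \Phi=\Phi_{239}^+$, $\ K=O(3)$.

Hypothesis 1 is (R1) or Proposition 10. Hypothesis 2 is Lemma 8 or Lemma 7. We now check hypothesis 3, using that $l$ is odd in both cases.

Choose $x$ with all $x_a\ne0$ and $B_{234}(x)\ne0$. Require also that $x_2$ has distinct eigenvalues and that $(x_2,x_4)$ satisfies Lemma 5(c). Almost every $x$ qualifies.

Suppose $(y,U)$ satisfies (2). That identity is preserved when we replace $(y,U)$ by $(gy,\rho(g)U)$. By (F4) we may thus assume $y_2=x_2$.

The invariant $C_l$ shows that $U$ is orthogonal. The invariants $B_{all}$ then give
$$T(y_a)=UT(x_a)U^{-1}\qquad(a<l\text{ even}).\tag{5}$$
So $U$ commutes with $T(x_2)$ and conjugates $T(x_4)$ into $\mathcal E_4$. By Lemma 5(c), after another rotation we may assume $U=\varepsilon I$ with $\varepsilon=\pm1$. Now (5) gives $y_a=x_a$ for all even $a$.

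For odd $a$, put $b=l-a$, which is even and at least 2. The invariant $B_{abl}$ and (F1) give $\varepsilon\,y_ax_b=x_ax_b$ as binary forms. Hence $y_a=\varepsilon x_a$.

Therefore $y$ is the image of $x$ under $\varepsilon I_3\in O(3)$. This settles the second case. In the first case, $B_{234}(x)=B_{234}(y)=\varepsilon B_{234}(x)$ forces $\varepsilon=1$.

So $\Phi_{11}$ and $\Phi_{239}^+$ are complete. Frequency marching, with Lemmas 8 and 7, extends this to all larger $L$.

For the second assertion of (b), $\Phi_L^+$ determines the $O(3,\mathbb C)$-orbit. The invariant $B_{234}$ is generically nonzero and changes sign under $-I_3$, so it selects the $SO(3,\mathbb C)$-orbit.

Finally, over $\mathbb C$, finitely many invariants that separate generic orbits generate the field of rational invariants [14, Lemma 2.1]. This gives the last assertion. ∎

## 8. Proof of Theorem 2

Let $\Omega$ be the set of real $f$ whose real $\Phi$-fibre is exactly $Kf$. It is semialgebraic and $K$-invariant. By Theorem 1 its complement is null.

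(a) The map induced by $\Phi$ on the standard Borel space $\Omega/K$ is injective. By the Lusin–Souslin theorem it has a Borel image and a Borel inverse. So every invariant Borel statistic agrees on $\Omega$ with a Borel function of $\Phi$.

For a bounded Borel function $\psi$, put $\bar\psi(f)=\int_K\psi(kf)\,dk$. This is invariant, hence a function of $\Phi$ on $\Omega$. For each $P\in\mathcal P$ and each bounded Borel $\chi$, invariance of $P$ gives
$$E_P[\psi\,\chi(\Phi)]=E_P[\bar\psi\,\chi(\Phi)].$$
Thus $\bar\psi$ gives a version of $E_P[\psi\mid\Phi]$ that does not depend on $P$. This is sufficiency. The conditional law of the map is the uniform law on its orbit.

(b) Take $\Phi=\Phi_L^+$. Each of its components is homogeneous in each multipole. So $\Omega$ is invariant under positive rescalings of the multipoles.

For $f$ with all $f_l\neq 0$, put $\tilde f=(f_l/\|f_l\|)_l$. Then $\widehat I(g)=\widehat I(f)$ is equivalent to $\Phi_L^+(\tilde g)=\Phi_L^+(\tilde f)$. For $f\in\Omega$ this is equivalent to $\tilde g\in O(3)\tilde f$. ∎

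## 9. Proof of Theorem 3

Write $V=V_{0,L}$, and let $P_l$ be the Legendre polynomials. We use the identities
$$\mu_1(u)=\int u,\qquad\mu_2(u,v)(\omega,\omega')=\sum_l\langle u_l,v_l\rangle P_l(\omega\cdot\omega'),\qquad\mu_3(u,v,w)(\omega,\omega,\omega)=\int uvw.$$
On the equator, $\omega\cdot\omega'$ takes every value in $[-1,1]$. So $\mu_2(u,v)$ determines each $\langle u_l,v_l\rangle$.

Apply Proposition 4 with $X=V^4$, the first four shells, and $H=V$, the fifth. In this section $x_s$ denotes the $s$th shell of $x$. Let $\Phi$ list all moments of orders at most 3 of the five shells, and let $\Psi$ list those of the first four. Put
$$M(x)h=\big(\mu_1(h),\ \mu_2(h,x_s),\ \mu_3(h,x_s,x_t)\big)_{s,t\le4}.$$

*Hypothesis 1* is (R2).

*Hypothesis 2.* Let $x$ be generic and suppose $M(x)h=0$. The moments are multilinear, and they are unchanged when the functions and the points $\omega_i$ are permuted together. Hence $(h,0,0,0)\in\ker d\Psi(x)$.

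By (R2), this vector equals $(\xi x_1,\dots,\xi x_4)$ for some $\xi\in\mathfrak{so}_3(\mathbb C)$. The degree-one parts of $x_2,x_3,x_4$ span $H_1$, so $\xi=0$. Thus $h=0$.

*Hypothesis 3.* Suppose (2) holds. The identity $\mu_2(Uh,Uh)=\mu_2(h,h)$ gives $U^{\mathsf T}\Pi_lU=\Pi_l$ for each projection $\Pi_l:V\to H_l$. Summing over $l$ shows that $U$ is orthogonal. It therefore commutes with every $\Pi_l$.

The first moment shows that $U=I$ on $H_0$. The group $O(3,\mathbb C)$ acts on $H_1$ as its full orthogonal group. After acting on $(y,U)$, we may therefore assume $U=I$ on $H_1$.

The third moment gives $\int(Uh)^3=\int h^3$ for all $h$. By polarization,
$$\int (Uu)(Uv)(Uw)=\int uvw.$$
Suppose $U=I$ on $H_{l-1}$. Then $\int uv\,(Uw-w)=0$ for all $u\in H_1$, $v\in H_{l-1}$ and $w\in H_l$. By (F1) and (F2), the projections $\Pi_l(uv)$ span $H_l$, so $Uw=w$. By induction, $U=I$.

Now (2) gives $\mu_2(h,y_s)=\mu_2(h,x_s)$ for all $h\in V$. Hence $y=x$.

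The moments of the first five shells are thus complete. Every further shell $\varphi_s$ lies in $V$ and is determined by $M(x)\varphi_s$. This proves completeness.

For the statistical assertion we use the method of moments, as in [3]. After the known noise terms are subtracted, the empirical moments of orders at most 3 are unbiased and have variance $O(\sigma^6/n)$. Choose a real volume whose moments are closest to them. Its moments converge in probability to the true ones.

For real volumes, $\mu_2(\varphi_s,\varphi_s)(\omega,-\omega)=\int|\varphi_s|^2$, so the moment map is proper. By completeness, its fibre through almost every real volume is a single $O(3)$-orbit. Convergence of the moments therefore implies convergence to that orbit. ∎

## 10. What is not proved

The case $L=10$ of Theorem 1(a) remains open, as do the cases of two, three or four shells in Theorem 3. We do not claim that 239 is optimal. By Lemma 9 and Section 7, one exact check of local completeness of $\Phi_n^+$ at an even $n\ge24$ would replace it by $n+1$.

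Theorem 2 concerns the full sky and the entire bispectrum array. It does not say that a linear function of that array is optimal. We also give no bound, uniform in $L$, on the conditioning of the inversion.

## References

1. D. Babich, Optimal estimation of non-Gaussianity, *Phys. Rev. D* 72 (2005), 043003.
2. A. Balanov, T. Bendory, D. Edidin, J. Katz, S. Kreymer, N. Sharon, Provable method of moments for cryo-EM, arXiv:2610.17892.
3. A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry, A. S. Wein, Estimation under group actions: recovering orbits from invariants, *Appl. Comput. Harmon. Anal.* 66 (2023), 236–319.
4. T. Bendory, D. Edidin, J. Katz, S. Kreymer, Orbit recovery for spherical functions, arXiv:2508.02674.
5. R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005), 549–563.
6. J. Cruickshank, F. Mohammadi, A. Nixon, S. Tanigawa, Identifiability of points and rigidity of hypergraphs under algebraic constraints, arXiv:2305.18990.
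7. P. Creminelli, L. Senatore, M. Zaldarriaga, Estimators for local non-Gaussianities, arXiv:astro-ph/0606001.
8. D. Edidin, M. Satriano, Orbit recovery for band-limited functions, arXiv:2306.00155.
9. Z. Fan, R. R. Lederman, Y. Sun, T. Wang, S. Xu, Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM, *Ann. Statist.* 52 (2024); arXiv:2107.01305.
10. A. Liu, A. Moitra, Algorithms from invariants: smoothed analysis of orbit recovery over SO(3), arXiv:2106.02680.
11. J. Magueijo, P. G. Ferreira, K. M. Górski, Evidence for non-Gaussianity in the CMB, arXiv:astro-ph/9810414.
12. D. Marinucci, High-resolution asymptotics for the angular bispectrum of spherical random fields, *Ann. Statist.* 34 (2006), 1–41.
13. D. Marinucci, A central limit theorem and higher order results for the angular bispectrum, *Probab. Theory Related Fields* 141 (2008), 389–409.
14. V. L. Popov, E. B. Vinberg, Invariant theory, in *Algebraic Geometry IV*, Springer, 1994.
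15. S. Tanigawa, Sufficient conditions for the global rigidity of graphs, *J. Combin. Theory Ser. B* 113 (2015), 123–140.
16. D. A. Varshalovich, A. N. Moskalev, V. K. Khersonskii, *Quantum Theory of Angular Momentum*, World Scientific, 1988.
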